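\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ac}{\mathbin{;}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cv}{^{\smile}}
\newcommand{\rf}{\sqsubseteq}
\newcommand{\repr}{\mathbb{R}}

\begin{document}
\title[A dichotomy for demonic composition]{Domain, antidomain and range for
demonic composition: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is undecidable whether a finite algebra is representable by
binary relations under demonic composition, domain and range. More generally, we
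classify all signatures consisting of demonic composition and any of domain,
antidomain, range, identity, zero and demonic refinement. Either finitely many
laws describe the finite representable algebras, each of which has a finite
representation; or representability and finite representability are distinct
undecidable properties, and there is no first order axiomatisation with finitely
many variables.
\end{abstract}

\maketitle

\section{Introduction}
A nondeterministic program can be modelled by the relation between its initial
and final states. If total correctness is the concern, then a state belongs to
the domain of this relation only when every run from it terminates, and running
one program after another corresponds to \emph{demonic composition}. Operations
such as domain, antidomain and range bring assertions about states into the same
algebra. The basic problem is then to say which abstract algebras are really
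algebras of relations, that is, which are \emph{representable}.

For demonic composition and domain the answer is as good as one could wish: the
representable algebras are the restriction semigroups, just as for partial maps
\cite{DJS,JS}. Jackson and Mikul\'as \cite{JM} added range. They gave finitely
many equations that are complete for the equational theory, proved that every
cycle-free model of these equations is representable, and asked whether the
representation class is finitely axiomatisable. \v{S}emrl \cite{Sem} showed that
it is not, and left open whether its finite members can be represented over
finite sets. Demonic refinement behaves in a similar way. With demonic composition
alone it yields exactly the ordered semigroups \cite{HMS}, but finite
axiomatisability is lost when domain is added \cite{HSt}.

These negative results leave room for a satisfactory description. Ordinary (or
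\emph{angelic}) composition with demonic refinement, for instance, has no finite
axiomatisation, and yet its finite representable algebras all have finite
representations \cite{HS1}. We show that nothing of the kind is true of demonic
domain--range semigroups. Representability of finite algebras is undecidable, as
is representability over a finite set; the two properties differ; and even an
infinite set of axioms must use infinitely many variables. Domain plays no part in
this, as range alone has the same effect. So does antidomain alone, and so does
domain together with refinement. Among the signatures that we consider these are
the only obstructions, and in every other case finite algebras have a simple
representation theorem (Theorem~\ref{thm-main}). The undecidability persists when
further program constructs, such as choice and iteration, are added. The same
construction also applies to the angelic domain--range semigroups of \cite{JM},
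for which non-finite axiomatisability is proved in \cite{HM}.

Undecidability of representability goes back to the theorem of Hirsch and
Hodkinson on relation algebras \cite{HH}. Hirsch and Jackson \cite{HJ} reached
weaker signatures by encoding word problems for groups. Their method has since
been applied to angelic composition with demonic join and meet \cite{HS2}, with
complement, and with kernel and cokernel \cite{HJS}. We also encode word problems,
and we take from \cite{HJ,HJS} the use of group translations, their complements
and universal relations between copies of a group. Those proofs depend on forcing
certain relations to be injective functions, by means of operations that we do not
have. Our proof does not force the generators of the group to be functions at all.
Instead it makes them act on a set of \emph{relations}, and uses a two-sided
action in the spirit of Mihailova's fibre product \cite{Mih} to show that this
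action respects the defining relations of the group. The result on variables
combines this with the parity construction of Cai, F\"urer and Immerman
\cite{CFI}.

\section{Basics}
For a binary relation $r$ we write $\dom r$ and $\ran r$ for its sets of first and
second coordinates, and $r\cv$ for its converse. If $(x,y)\in r$, then $y$ is an
\emph{$r$-successor} of $x$.

\begin{definition}
Let $r,s$ be binary relations on a (possibly empty) set $U$. We write $0$ for the
empty relation and $1'$ for the identity on $U$.
\begin{description}
\item[Domain, range, antidomain] $\D(r)$, $\R(r)$ and $\A(r)$ are the identity
relations on $\dom r$, $\ran r$ and $U\setminus\dom r$, respectively.
\item[Angelic composition]
$r\ac s=\{(x,z)\mid (x,y)\in r,\ (y,z)\in s\text{ for some }y\}$.
\item[Demonic composition] $r*s$ consists of those $(x,z)\in r\ac s$ for which
every $r$-successor of $x$ lies in $\dom s$.
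\item[Demonic refinement] $r\rf s$ means that $\dom s\subseteq\dom r$ and
$\D(s)\ac r\subseteq s$.
\end{description}
\end{definition}

A \emph{program signature} is a finite set of operations defined by terms, and of
relations defined by equations, in $\ac$, $\cup$, $\A$, $\R$, $0$, $1'$ and
reflexive transitive closure. All of the above are definable in this way, since
\[
\D(r)=\A(\A(r)),\qquad r*s=\A(r\ac\A(s))\ac r\ac s,\qquad
r\rf s\iff r\sqcup s=s,
\]
where $r\sqcup s=\D(r)\ac\D(s)\ac(r\cup s)$ is demonic choice. A \emph{demonic
signature} is a subset of $\{*,\D,\R,\A,1',0,\rf\}$ that contains $*$.

We use the word \emph{algebra} even when the signature $\tau$ contains relations.
A \emph{representation} of a $\tau$-algebra is an embedding into the
$\tau$-algebra of all binary relations on some set $U$, and it is \emph{finite} if
$U$ is finite. The class of representable algebras is denoted by $\repr(\tau)$.

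\begin{definition}
A demonic signature is \emph{tame} if it is contained in $\{*,\D,1',0\}$ or in
$\{*,\rf,1',0\}$. A program signature is \emph{wild} if it contains one of
\[
\{*,\R\},\qquad\{*,\A\},\qquad\{*,\D,\rf\},\qquad\{\ac,\D,\R\}.
\]
\end{definition}

Every demonic signature is either tame or wild. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\tau$ be a demonic signature.
\begin{enumerate}
\item If $\tau$ is tame, then finitely many universal Horn sentences define
$\repr(\tau)$ among finite algebras, and every representable algebra with $n$
elements has a representation on at most $n+1$ points.
\item If $\tau$ is wild, then representability and finite representability are
both undecidable for finite $\tau$-algebras, and some finite member of
$\repr(\tau)$ has no finite representation. Moreover, no set of first order
sentences in finitely many variables defines $\repr(\tau)$, even among finite
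algebras.
\end{enumerate}
\end{theorem}

The second part follows from Theorems~\ref{thm-und} and~\ref{thm-var}. The first
is proved in Section~\ref{sec-tame}.

\section{Undecidability}
Throughout this section $\tau$ is a wild program signature.

\begin{theorem}\label{thm-und}
It is undecidable whether a finite $\tau$-algebra has a representation, and it is
undecidable whether it has a finite representation. Some finite $\tau$-algebra has
a representation but no finite one.
\end{theorem}

The proof attaches a finite system $\Phi$ of atomic formulas to a group
presentation. We show that relations satisfying $\Phi$ give rise to a group
(Section~\ref{sec-sound}). Conversely, a group gives rise to relations that satisfy
$\Phi$ and lie in an algebra of bounded finite size, even when the group is
infinite (Section~\ref{sec-model}).

\subsection{Presentations}
By a \emph{presentation} $(\Sigma,\Delta)$ we mean a finite set $\Sigma$ of
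letters, with a distinguished letter $1$ and an involution $a\mapsto a^{-1}$ fixing
$1$, together with a set $\Delta\subseteq\Sigma^3$ that contains $(1,a,a)$ and
$(a,a^{-1},1)$ for all $a$. A \emph{solution} in a group $G$ is a map
$\varphi\colon\Sigma\to G$ with $\varphi(a)\varphi(b)=\varphi(c)$ for all
$(a,b,c)\in\Delta$. Necessarily $\varphi(1)=1$ and
$\varphi(a^{-1})=\varphi(a)^{-1}$. A letter $w$ is \emph{separable} if
$\varphi(w)\ne1$ for some solution, and \emph{finitely separable} if this happens
for a solution in a finite group.

Given a finitely presented group $H$ and a word in its generators, we can introduce
letters for the generators and for the prefixes of the word and of the relators,
together with formal inverses. This effectively produces a presentation whose
solutions correspond to the homomorphisms from $H$, and a letter $w$ that stands
for the given word. We may therefore use three classical results in the following
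form.
\begin{itemize}
\item[(G1)] Separability is undecidable, as some finitely presented group has an
undecidable word problem \cite{Nov,Boo}.
\item[(G2)] Finite separability is undecidable, as there is a finitely presented
group in which no algorithm decides whether a word is trivial in every finite
quotient \cite{Slo}; see \cite[Theorem~2.1]{BW}.
\item[(G3)] Some presentation has a separable letter that is not finitely
separable, as some infinite finitely presented group has no nontrivial finite
quotient \cite{Hig}.
\end{itemize}

Fix a presentation $(\Sigma,\Delta)$. Let
$J=\{\bullet\}\cup(\Sigma\times\{0,1\})$, and define the \emph{level} of an index
by $\ell(\bullet)=0$ and $\ell(a,i)=i$. The system $\Phi=\Phi(\Sigma,\Delta)$ has
variables $o_0,o_1,t_0,t_1,t_2$, and further variables called \emph{arrows}, each
with a source and a target among the \emph{sorts} $0,1,2$:
\[
p_a\colon0\to1\quad(a\in\Sigma),\qquad
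f_j\colon2\to\ell(j),\quad g_j\colon\ell(j)\to2\quad(j\in J).
\]
For $a\in\Sigma$ and $i\in\{0,1\}$ we use the abbreviations
\[
e_{a,i}=g_\bullet*f_{(a,i)},\qquad \bar e_{a,i}=g_{(a,i)}*f_\bullet .
\]
The main part of $\Phi$ consists of the equations
\begin{align}
t_\alpha*s&=t_\beta&&\text{for each arrow }s\colon\alpha\to\beta,\label{eq-t}\\
g_j*f_j&=o_{\ell(j)}&&\text{for }j\in J,\label{eq-split}\\
o_0*g_\bullet&=g_\bullet,\label{eq-o}\\
e_{a,0}*p_b&=e_{c,1}&&\text{for }(a,b,c)\in\Delta,\label{eq-push}\\
p_1*\bar e_{a,1}&=\bar e_{a,0}&&\text{for }a\in\Sigma,\label{eq-pop}\\
\bar e_{a,0}&=e_{a^{-1},0}&&\text{for }a\in\Sigma.\label{eq-sym}
\end{align}
To complete $\Phi$, choose one of the following four signatures that is contained
in $\tau$, and add the formulas listed for it.
\begin{itemize}
\item For $\{*,\R\}$: $\R(t_0)=o_0$ and $\R(t_1)=o_1$.
\item For $\{*,\D,\rf\}$: $\D(t_0)=o_0$, $\D(o_1)=o_1$ and $o_0\rf t_0$.
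\item For $\{*,\A\}$: $\A(\A(t_0))=o_0$, $\A(\A(o_1))=o_1$ and, with three new
variables $h,m_0,m_1$,
\begin{gather*}
h*m_0=o_0,\qquad h*m_1=t_0,\qquad o_0*m_0=o_0*m_1=o_0,\\
o_0*\A(h*\A(o_0))=o_0.
\end{gather*}
\item For $\{\ac,\D,\R\}$: $\R(t_0)=o_0$, $\R(t_1)=o_1$, and $\D(s)=\R(t_\alpha)$
for each arrow $s$ with source $\alpha$. In this case we also replace $*$ by $\ac$
in the abbreviations and in \eqref{eq-t}--\eqref{eq-sym}.
\end{itemize}

\subsection{From relations to groups}\label{sec-sound}
Suppose that the variables are interpreted as relations on a set $U$ in such a way
that $\Phi$ holds. Put $X_\alpha=\ran t_\alpha$ for each sort $\alpha$.

\begin{claim}\label{cl-total}
For each arrow $s\colon\alpha\to\beta$ we have $X_\alpha\subseteq\dom s$, and the
image of $X_\alpha$ under $s$ is $X_\beta$.
\end{claim}

\begin{proof}
In the angelic case this is immediate. Otherwise, \eqref{eq-t} gives
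$\dom t_\beta\subseteq\dom t_\alpha$. There are arrows $0\to1\to2\to0$, so
$t_0,t_1,t_2$ have the same domain. Thus $t_\alpha*s$ is defined on the whole of
$\dom t_\alpha$. This means that $\ran t_\alpha\subseteq\dom s$, and then
$t_\beta=t_\alpha\ac s$.
\end{proof}

The next claim is the only place where the three demonic cases use anything other
than $*$.

\begin{claim}\label{cl-reach}
We have $o_0,o_1\subseteq1'$ and $\dom o_0\subseteq X_0$.
\end{claim}

\begin{proof}
The first statement holds because $o_0$ and $o_1$ are values of $\R$, $\D$ or $\A$.
The second is clear when $\R(t_0)=o_0$. In the remaining two cases $\D(t_0)=o_0$,
and it suffices to show that $o_0\subseteq t_0$. For $\{*,\D,\rf\}$ this follows
directly from $o_0\rf t_0$.

For $\{*,\A\}$, let $x\in\dom o_0$. Then $x\in\dom(h*m_0)\subseteq\dom h$, while
$x\notin\dom(h*\A(o_0))$. Hence $x$ has an $h$-successor $y$ outside $\dom\A(o_0)$,
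that is, in $\dom o_0$. From $o_0*m_0=o_0$ we get $(y,y)\in m_0$, so
$(x,y)\in h*m_0=o_0$ and $y=x$. Thus $(x,x)\in h$. Also $(x,x)\in m_1$, since
$o_0*m_1=o_0$. As $x\in\dom t_0=\dom(h*m_1)$, we conclude that $(x,x)\in t_0$.
\end{proof}

\begin{lemma}\label{lem-sound}
If relations on $U$ satisfy $\Phi$ and $e_{w,0}\ne e_{1,0}$, then $w$ is separable.
If $U$ is finite, then $w$ is finitely separable.
\end{lemma}

\begin{proof}
For an arrow $s\colon\alpha\to\beta$ let $\hat s=s\cap(X_\alpha\times U)$. By
Claim~\ref{cl-total}, $\hat s$ has domain $X_\alpha$ and range $X_\beta$.
Consequently, if $s_1,\dots,s_n$ is a path of arrows starting at $\alpha$, then the
restriction to $X_\alpha$ of their demonic or angelic product is
$\hat s_1\ac\dots\ac\hat s_n$.

We first show that $\hat g_j$ is the converse of $\hat f_j$. By \eqref{eq-split}
and Claim~\ref{cl-reach}, $\hat g_j\ac\hat f_j\subseteq1'$. If
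$(x,y)\in\hat g_j$, then $y\in X_2$ has an $\hat f_j$-successor, which can only be
$x$. If $(y,x)\in\hat f_j$, then $y\in X_2$ is a $\hat g_j$-successor of some
point, which again can only be $x$.

Let $E_{a,i}=\hat g_\bullet\ac\hat f_{(a,i)}$ be the restriction of $e_{a,i}$ to
$X_0$. By the previous paragraph, the restriction of $\bar e_{a,i}$ to $X_i$ is
$E_{a,i}\cv$. Restricting \eqref{eq-push}--\eqref{eq-sym} to $X_0$, and taking
converses in the second of these, we obtain
\[
E_{a,0}\ac\hat p_b=E_{c,1},\qquad
E_{a,1}\ac(\hat p_1)\cv=E_{a,0},\qquad
E_{a,0}\cv=E_{a^{-1},0}.
\]
Write $E_a=E_{a,0}$ and $\rho_a=\hat p_a\ac(\hat p_1)\cv$. (The relations $\rho_a$
need not belong to the $\tau$-algebra generated by the variables.) Then
\begin{equation}\label{eq-act}
E_a\ac\rho_b=E_c\quad\text{for }(a,b,c)\in\Delta,
\end{equation}
and in particular $E_1\ac\rho_a=E_a$ for all $a$. Applying this to $a^{-1}$ and
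taking converses gives $\rho_{a^{-1}}\cv\ac E_1=E_a$. Hence
\begin{equation}\label{eq-swap}
E_1\ac\rho_a=\rho_{a^{-1}}\cv\ac E_1 .
\end{equation}

Let $\mathcal Y$ be the set of all relations
$E_1\ac\rho_{a_1}\ac\dots\ac\rho_{a_n}$ with $n\ge0$, and define
$\pi_a\colon\mathcal Y\to\mathcal Y$, written on the right, by $Y\pi_a=Y\ac\rho_a$.
By \eqref{eq-swap} and induction on $n$, each $Y\in\mathcal Y$ has the form
$L\ac E_1$ for some relation $L$. For $(a,b,c)\in\Delta$, equation \eqref{eq-act}
now gives
\[
Y\pi_a\pi_b=L\ac E_a\ac\rho_b=L\ac E_c=Y\pi_c,
\]
and likewise $Y\pi_1=L\ac E_1=Y$. So $\pi_a$ is a permutation with inverse
$\pi_{a^{-1}}$, and $a\mapsto\pi_a$ is a solution in the symmetric group on
$\mathcal Y$. This group is finite if $U$ is.

Finally, \eqref{eq-o} and Claim~\ref{cl-reach} show that
$\dom e_{a,0}\subseteq\dom g_\bullet\subseteq X_0$, so that $E_a=e_{a,0}$.
Therefore $E_1\pi_w=E_w\ne E_1$, and $\pi_w$ is not the identity.
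\end{proof}

\subsection{From groups to relations}\label{sec-model}
Now let $\varphi$ be a solution in a group $G$ with $|G|\ge3$. For $n\ge0$ let
$B_n$ be the set of products of $n$ elements of $\varphi(\Sigma)$, and let
$B_{-1}=\emptyset$. Thus $B_0=\{1\}\subseteq B_1\subseteq B_2\subseteq B_3$.

The base $U$ is the disjoint union of three sets, one for each sort: two copies
$X_0$ and $X_1$ of $G$, and
\[
X_2=\{\xi\in G^J\mid \xi_\bullet\varphi(a)\ne\xi_{(a,i)}
\text{ for all }a\in\Sigma,\ i\in\{0,1\}\}.
\]
The \emph{coordinates} of $X_2$ are the indices in $J$. For $i\in\{0,1\}$ we regard
$X_i$ as having a single coordinate, of level $i$. For $\gamma\in G$ put
\[
T_\gamma=\{(x,y)\in G^2\mid x\gamma=y\},\qquad N_\gamma=G^2\setminus T_\gamma .
\]
Since $|G|\ge3$, we have
\begin{equation}\label{eq-rules}
T_\gamma\ac T_{\gamma'}=T_{\gamma\gamma'},\qquad
T_\gamma\ac N_{\gamma'}=N_\gamma\ac T_{\gamma'}=N_{\gamma\gamma'},\qquad
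N_\gamma\ac N_{\gamma'}=G^2 .
\end{equation}
For levels $i,i'\in\{0,1\}$, a \emph{step from $i$ to $i'$} is one of the relations
\[
T_\gamma\ \ (\gamma\in B_{i'-i}),\qquad N_\gamma\ \ (\gamma\in B_{2+i'-i}),\qquad
G^2 .
\]
The subscripts of the sets $B_n$ add under multiplication. So by \eqref{eq-rules},
a step from $i$ to $i'$ followed by a step from $i'$ to $i''$ is a step from $i$ to
$i''$.

A \emph{basic relation} from $X_\alpha$ to $X_\beta$ is a relation
\[
[j,M,k]=\{(\xi,\eta)\in X_\alpha\times X_\beta\mid(\xi_j,\eta_k)\in M\},
\]
where $j$ and $k$ are coordinates of $X_\alpha$ and $X_\beta$, and $M$ is a step
from the level of $j$ to the level of $k$. We also count the identity on $X_2$ as
basic; the identities on $X_0$ and $X_1$ are basic already. Every coordinate takes
every value in $G$, so a basic relation from $X_\alpha$ to $X_\beta$ has domain
$X_\alpha$ and range $X_\beta$. In particular, demonic and angelic composition
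agree on basic relations.

\begin{claim}\label{cl-basic}
The composite of two basic relations is basic if the sorts match, and is empty
otherwise.
\end{claim}

\begin{proof}
We need only consider $[j,M,k]\ac[j',M',k']$, where $k$ and $j'$ are coordinates of
the same set $X_\beta$. This relation is $[j,M\ac C\ac M',k']$, where
$C=\{(\zeta_k,\zeta_{j'})\mid\zeta\in X_\beta\}$. If $k=j'$, then $C=T_1$. If one
of $k,j'$ is $\bullet$ and the other is $(a,i)$, then $C=N_\gamma$ with
$\gamma=\varphi(a)^{\pm1}\in B_1$. In the remaining case $C=G^2$, because
prescribing $\zeta_k$ and $\zeta_{j'}$ excludes at most two values of
$\zeta_\bullet$. In each case $C$ is a step from the level of $k$ to the level of
$j'$. Hence $M\ac C\ac M'$ is a step from the level of $j$ to the level of $k'$.
\end{proof}

\begin{lemma}\label{lem-model}
The unions of basic relations form a $\tau$-algebra of relations on $U$ with at
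most $2^{b}$ elements, where $b=1+(2|\Sigma|+3)^2(2|\Sigma|^3+1)$. It has elements
that satisfy $\Phi$ and for which $e_{w,0}\ne e_{1,0}$ whenever $\varphi(w)\ne1$.
\end{lemma}

\begin{proof}
There are at most $b$ basic relations. Their unions include $0$ and $1'$, and are
closed under $\cup$ and, by Claim~\ref{cl-basic}, under $\ac$. Being finite in
number, they are closed under reflexive transitive closure. The domain and range of
each are unions of some of $X_0,X_1,X_2$, so they are closed under $\A$ and $\R$.
Hence they form a $\tau$-algebra.

Let $o_i$ be the identity on $X_i$, and let $t_\alpha=X_0\times X_\alpha$. Let
$p_a$ be the map $x\mapsto x\varphi(a)$ from $X_0$ to $X_1$, let $f_j$ be the map
$\xi\mapsto\xi_j$ from $X_2$ to $X_{\ell(j)}$, and let $g_j=f_j\cv$. These are basic
relations, and \eqref{eq-t}--\eqref{eq-o} are immediate. The relation $e_{a,i}$ is
the copy of $N_{\varphi(a)}$ in $X_0\times X_i$, and $\bar e_{a,i}$ is the copy of
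$N_{\varphi(a)^{-1}}$ in $X_i\times X_0$. With \eqref{eq-rules}, this gives
\eqref{eq-push}--\eqref{eq-sym} and the statement about $w$.

The additional formulas are clear except in the case $\{*,\A\}$, for which we put
\[
h=o_0\cup g_\bullet,\qquad m_0=o_0\cup f_\bullet,\qquad
m_1=o_0\cup(X_2\times X_0).
\]
Both $m_0$ and $m_1$ are defined throughout $\ran h=X_0\cup X_2$, so
$h*m_0=o_0\cup(g_\bullet\ac f_\bullet)=o_0$ and $h*m_1=X_0\times X_0=t_0$. Both
restrict to the identity on $X_0$. Lastly, each point of $\dom h=X_0$ is its own
$h$-successor, so $h*\A(o_0)$ is empty.
\end{proof}

\subsection{The reduction}
\begin{proof}[Proof of Theorem~\ref{thm-und}]
Given $(\Sigma,\Delta)$ and $w$, list up to isomorphism all $\tau$-algebras with at
most $2^b$ elements in which $\Phi$ and $e_{w,0}\ne e_{1,0}$ can be satisfied
together. The list is finite and computable. If one of its members has a (finite)
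representation, then $w$ is (finitely) separable, by Lemma~\ref{lem-sound}.
Conversely, suppose that $\varphi(w)\ne1$ for a solution in a (finite) group $G$.
Taking a direct product with a finite group, we may assume that $|G|\ge3$. Then
Lemma~\ref{lem-model} provides a member of the list with a (finite) representation.

The two undecidability statements now follow from (G1) and (G2). For $w$ as in
(G3), some member of the list is representable and none has a finite
representation.
\end{proof}

\section{Finitely many variables}
Undecidability does not by itself rule out an infinite axiomatisation with a
bounded number of variables, since variables may be requantified. For this we need
a further argument.

\begin{theorem}\label{thm-var}
Let $\tau\subseteq\{*,\ac,\D,\R,\A,1',0,\rf\}$ be wild. For every $k$ there are two
finite $\tau$-algebras that satisfy the same first order sentences in $k$
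variables, of which one has a finite representation and the other has no
representation.
\end{theorem}

We first replace the algebra of Lemma~\ref{lem-model} by a smaller one, which has
a first order description in terms of the presentation. We then apply this
description to two presentations that cannot be distinguished with few variables.

\subsection{A smaller algebra}
We keep the notation of Section~\ref{sec-model}, including $h$, $m_0$ and $m_1$. A
\emph{test} is the identity on a union of some of $X_0,X_1,X_2$. Let $\mathcal V$
consist of the eight tests and all relations
\[
m\ac u\ac h'\qquad\text{with }m\in\{1',m_0,m_1\},\ u\text{ basic},\ h'\in\{1',h\}.
\]
This includes all the relations assigned to variables in Lemma~\ref{lem-model}.
Each member of $\mathcal V$ is a union of basic relations, at most one for each
ordered pair of sorts. We call these its \emph{blocks}.

\begin{claim}\label{cl-closed}
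$\mathcal V$ is closed under $\ac$, $*$, $\D$, $\R$ and $\A$.
\end{claim}

\begin{proof}
For $h'\in\{1',h\}$ and $m\in\{1',m_0,m_1\}$, the relation $h'\ac m$ is one of
$1'$, $m_0$, $m_1$, $h$, $o_0$, $t_0$. If $u$ and $u'$ are basic, then at most one
block of $h'\ac m$ contributes to $u\ac h'\ac m\ac u'$, which is therefore basic or
empty. This deals with the angelic product of two members that are not tests.
Multiplying $m_0$ or $m_1$ on the left by a test, or $h$ on the right, gives the
same relation, a basic relation or $0$. It follows that $\mathcal V$ is closed
under $\ac$. The values of $\D$, $\R$ and $\A$ are tests, and $*$ is a term in
$\ac$ and $\A$.
\end{proof}

A step $T_\gamma$ or $N_\gamma$ is given by a word for $\gamma$ whose length is the
relevant subscript of $B_n$, hence at most three. So each member of $\mathcal V$
has a \emph{name} consisting of five letters and a \emph{shape}. Two letters serve
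for coordinates of the form $(a,i)$, and three for the word; unneeded letters are
ignored. The shape records all the other choices, and ranges over a finite set that
is independent of the presentation and the solution.

\begin{claim}\label{cl-local}
There is an absolute constant $d$ for which the following holds whenever $|G|>6$.
Whether named members of $\mathcal V$ are equal, are related by $\rf$, or lie in
the graph of one of the operations is decided, by a fixed rule, from their shapes,
the equalities between their letters, and the set of words of length at most $d$ in
these letters and their inverses that have value $1$ in $G$.
\end{claim}

\begin{proof}
The proofs of Claims~\ref{cl-basic} and~\ref{cl-closed} compute a name for the
value of each operation, and names for its blocks, by comparing coordinates and
concatenating words (padded with the letter $1$). Equality and $\rf$ reduce to
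inclusions between blocks. It remains to decide whether $u\subseteq u'$ for basic
relations $u,u'$ between the same sorts.

If $u'$ is the identity on $X_2$, then the inclusion holds only when $u$ is this
identity too, since a relation $[j,M,k]$ on $X_2$ gives each point more than one
successor. If the step of $u'$ is $G^2$, then the inclusion holds. Otherwise,
consider the requirement $(\xi,\eta)\in u\setminus u'$, where we identify $\xi$ and
$\eta$ if $u$ is the identity on $X_2$. It involves at most two coordinates of each
of $\xi$ and $\eta$. For a point of $X_2$, add the coordinate $\bullet$ and the
inequations that link it to these coordinates; the other coordinates can always be
filled in. We obtain a system of at most six conditions $x\gamma=y$ or
$x\gamma\ne y$ on unknown elements of $G$, with each $\gamma$ given by a word of
length at most three.

Use the equations to eliminate unknowns. There remain assertions that certain words
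of bounded length do or do not have value $1$, and at most six inequations between
distinct unknowns. As $|G|>6$, these inequations can be satisfied by choosing the
unknowns one at a time.
\end{proof}

\subsection{Two presentations}
What follows is a version of the construction in \cite{CFI}. We may assume that
$d\ge3$. Let $K\ge2d$, let $q>2K$, and let $\Gamma$ be the $q\times q$ toroidal
grid, with edge set $\Lambda$ and a fixed vertex $v_0$. For a set $W$ of vertices,
$\delta W$ is the set of edges with exactly one end in $W$. Sets of edges are added
by symmetric difference.

If $F$ is a set of at most $K$ edges, then more than half of the rows, and at least
one column, contain no edge of $F$. Hence $\Gamma-F$ has a \emph{large component},
containing more than half of the vertices. If $\delta W\subseteq F$, then this
component lies inside $W$ or inside its complement. So exactly one of these two
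sets is \emph{small}, meaning that it has fewer than $q^2/2$ vertices. They are the
only two sets with boundary $\delta W$, as $\Gamma$ is connected.

Let $\Omega$ be the set of pairs $(\varepsilon,F)\in\mathbb Z_2\times\wp(\Lambda)$
with $|F|\le1$. For $\nu\in\{0,1\}$ we define a structure $\Omega_\nu$ on $\Omega$.
It has constants $\mathbf 0=(0,\emptyset)$ and $\mathbf z=(1,\emptyset)$, and an
$l$-ary relation $Z_l$ for each $l\le2d$. This relation holds of
$(\varepsilon_1,F_1),\dots,(\varepsilon_l,F_l)$ when there is a small set $W$ with
\[
F_1+\dots+F_l=\delta W\quad\text{and}\quad
\varepsilon_1+\dots+\varepsilon_l\equiv\nu\,|W\cap\{v_0\}|\pmod 2 .
\]

\begin{claim}\label{cl-game}
$\Omega_0$ and $\Omega_1$ satisfy the same sentences in $K$ variables.
\end{claim}

\begin{proof}
We give a winning strategy for the second player in the $K$-pebble game. Let $F$ be
the set of edges that occur in pebbled elements. She maintains a walk from $v_0$ to
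a vertex $v$ in the large component of $\Gamma-F$, beginning with the empty walk.
With $P$ the sum of the edges of the walk, she ensures that pebbled elements
correspond under the bijection
\[
(\varepsilon,F')\mapsto(\varepsilon+|F'\cap P|,F').
\]
This fixes the constants, and is a partial isomorphism on the pebbled elements and
the constants. Indeed, suppose that $F_1+\dots+F_l=\delta W\subseteq F$ with $W$
small. Then $v\notin W$, so modulo $2$
\[
\textstyle\sum_i|F_i\cap P|\equiv|\delta W\cap P|\equiv|W\cap\{v_0\}|.
\]

Suppose that a pebble is lifted, leaving a set $F^-$ of pebbled edges, and is
placed again in either structure, giving a set $F^+\supseteq F^-$. The large
component of $\Gamma-F^-$ contains both $v$ and the large component of
$\Gamma-F^+$. So she can extend her walk into the latter without using an edge of
$F^-$. The bijection is unchanged on the other pebbled elements, and she replies
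according to the new bijection.
\end{proof}

Let $\Sigma=\Omega\times\Omega$, with $1=(\mathbf 0,\mathbf 0)$ and $a^{-1}=a$ for
every $a$. We identify $x\in\Omega$ with the letter $(x,\mathbf 0)$. Let
$\Delta_\nu$ be the relation $Z_6$ of $\Omega_\nu$, regarded as a set of triples of
letters. Taking $W=\emptyset$ shows that $(\Sigma,\Delta_\nu)$ is a presentation.

Let $G$ be the quotient of the finite abelian group
$\mathbb Z_2\times\wp(\Lambda)$ by the subgroup of all pairs $(0,\delta W)$. It has
$2^{q^2+2}$ elements, and in $\Omega_0$ the relation $Z_l$ says exactly that its
arguments sum to zero in $G$. Hence $\varphi(x,y)=x+y$ defines a solution of
$(\Sigma,\Delta_0)$ in $G$, and $\varphi(\mathbf z)$ is not the identity.

\begin{claim}\label{cl-twist}
The letter $\mathbf z$ is not separable in $(\Sigma,\Delta_1)$.
\end{claim}

\begin{proof}
Let $\psi$ be a solution. For $x,y\in\Omega$, the triples $(x,y,(x,y))$ and
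$(y,x,(x,y))$ belong to $\Delta_1$, so $\psi(x,y)=\psi(x)\psi(y)=\psi(y)\psi(x)$.
Also $\psi(x)^2=1$. For a vertex $v$, let $x_1,\dots,x_4$ be the elements
$(0,\{\lambda\})$ with $\lambda$ an edge at $v$. Taking $W=\{v\}$, we see that
$((x_1,x_2),(x_3,x_4),c)\in\Delta_1$, where $c=\mathbf z$ if $v=v_0$ and $c=1$
otherwise. Multiply the equations $\psi(x_1)\cdots\psi(x_4)=\psi(c)$ over all $v$.
Each edge occurs twice on the left, so $\psi(\mathbf z)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-var}]
Form $\mathcal V$ from the solution $\varphi$ of $(\Sigma,\Delta_0)$ in $G$. It is
a $\tau$-algebra of relations on a finite set. A name consists of a shape and ten
elements of $\Omega$. By Claim~\ref{cl-local}, there are formulas, independent of
$K$ and $q$, that define in $\Omega_0$ the equality of named elements, the relation
$\rf$ and the graphs of the operations. Thus they interpret $\mathcal V$ in
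$\Omega_0$.

Under this interpretation, a $k$-variable $\tau$-sentence translates into a
sentence about $\Omega_0$ whose number of variables is bounded in terms of $k$
alone. Indeed, three reusable extra variables suffice to eliminate nested terms,
and each quantifier then becomes ten quantifiers and a finite disjunction or
conjunction over shapes. Choose $K$ at least as large as this bound, and large
enough to express the following two statements.
\begin{itemize}
\item[(i)] The formulas define a $\tau$-algebra: the defined equality is an
equivalence relation on names, it is respected by the other formulas, and the
operations are total and single-valued modulo it.
\item[(ii)] The names used for the variables in Lemma~\ref{lem-model} satisfy
$\Phi(\Sigma,\Delta)$ and $e_{\mathbf z,0}\ne e_{1,0}$, where $\Delta$ is given by
$Z_6$.
\end{itemize}
Each is a single sentence independent of $K$ and $q$. For (ii), this is because
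$\Phi$ consists of finitely many schemes, each indexed by at most three letters.

Both sentences hold in $\Omega_0$, and so by Claim~\ref{cl-game} they hold in
$\Omega_1$. By (i), the same formulas interpret a finite $\tau$-algebra
$\mathcal V'$ in $\Omega_1$. By Claim~\ref{cl-game} again, $\mathcal V$ and
$\mathcal V'$ satisfy the same $k$-variable sentences. By (ii), $\mathcal V'$ has
elements satisfying $\Phi(\Sigma,\Delta_1)$ and $e_{\mathbf z,0}\ne e_{1,0}$.
Lemma~\ref{lem-sound} and Claim~\ref{cl-twist} now show that $\mathcal V'$ is not
representable.
\end{proof}

\section{Tame signatures}\label{sec-tame}
It remains to prove the first part of Theorem~\ref{thm-main}. In the absence of
constants this is known \cite{DJS,JS,HMS}. The point that needs attention is the
identity in the presence of refinement, and there we use finiteness. Throughout,
$\mathcal S$ is a $\tau$-algebra with $n$ elements.

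\begin{lemma}\label{lem-dom}
Let $\{*,\D\}\subseteq\tau\subseteq\{*,\D,1',0\}$. Then $\mathcal S$ is
representable if and only if it satisfies those of the following laws that belong
to $\tau$\textup: $*$ is associative, $1'$ is an identity, $0$ is a zero with
$\D(0)=0$, and
\begin{align*}
\D(x)*x&=x,&\D(x)*\D(y)&=\D(y)*\D(x),\\
\D(\D(x)*y)&=\D(x)*\D(y),&x*\D(y)&=\D(x*y)*x.
\end{align*}
In that case it has a representation on at most $n$ points.
\end{lemma}

\begin{proof}
The laws are sound \cite{DJS,JM}. Conversely, by \cite[Theorem~3.9]{JS} the map
$a\mapsto\{(x,x*a)\mid x*\D(a)=x\}$ faithfully represents $*$ and $\D$ by partial
maps on $\mathcal S$, and the two compositions agree on partial maps. It sends $1'$
to the identity, since $\D(1')=\D(1')*1'=1'$. If $0$ is present, then the point $0$
is fixed by every map. No other point is sent to it, as $x*\D(a)=x$ and $x*a=0$
give $x=\D(0)*x=0$. Deleting this point therefore leaves a faithful representation,
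in which $0$ is empty.
\end{proof}

\begin{lemma}\label{lem-ref}
Let $\{*\}\subseteq\tau\subseteq\{*,\rf,1',0\}$. Then $\mathcal S$ is representable
if and only if it satisfies those of the following laws that belong to
$\tau$\textup: $*$ is associative, $1'$ is an identity, $0$ is a zero, $\rf$ is a
partial order for which $*$ is monotone in each argument, and
\[
x\rf0,\qquad x\rf1'\Rightarrow x=1'.
\]
In that case it has a representation on at most $n+1$ points.
\end{lemma}

\begin{proof}
Relations form an ordered semigroup under $*$ and $\rf$ \cite{HMS}, and the laws
for the constants are immediate from the definitions. For the converse we modify
Zarecki\u{\i}'s representation \cite{Zar}; compare \cite{HMS}.

We first supply any missing symbols. If $\rf$ is absent, let it be equality,
together with $x\rf0$ if $0$ is present. If $1'$ is absent, adjoin an identity that
is comparable with no other element except $0$. If $0$ is absent, adjoin a greatest
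element that acts as a zero. All the laws now hold, and the set $U$ of nonzero
elements has at most $n+1$ members. If $0=1'$, then the algebra is trivial and we
use the empty base, so assume that $1'\in U$. We write $*$ as juxtaposition. In a
finite monoid, a product is a unit only if both factors are. Define relations on
$U$ by
\[
a^\theta=\begin{cases}
\{(x,xa)\mid x\in U\}&\text{if $a$ is a unit,}\\
\{(x,y)\mid y\rf xa\ne0\}&\text{otherwise.}
\end{cases}
\]
The constants are correctly represented. In both cases
$\dom a^\theta=\{x\mid xa\ne0\}$, and $xa$ is the greatest $a^\theta$-successor of
such an $x$.

By monotonicity, and because $0$ is greatest, $x\in\dom(a^\theta*b^\theta)$ if and
only if $xab\ne0$. Fix such an $x$. Each of its successors under
$a^\theta\ac b^\theta$ lies below $xab$. If $a$ and $b$ are units, then $xab$ is the
only successor. Otherwise every $z\rf xab$ is a successor: we reach it through $xa$
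if $b$ is not a unit, and through $zb^{-1}\rf xa$ if $b$ is a unit and $a$ is not.
Hence $a^\theta*b^\theta=(ab)^\theta$.

Suppose that $a\rf b$. If $b$ is a unit, then $ab^{-1}\rf1'$, so $a=b$. If not,
then $xb\ne0$ implies $xa\ne0$, and every $a^\theta$-successor of $x$ lies below
$xb$. Either way $a^\theta\rf b^\theta$. Conversely, suppose that
$a^\theta\rf b^\theta$. If $b=0$, then $a\rf b$. Otherwise $1'\in\dom b^\theta$, so
$(1',a)$ belongs to $a^\theta$ and hence to $b^\theta$, and again $a\rf b$. Thus
$\theta$ is a representation.
\end{proof}

Lemmas~\ref{lem-dom} and~\ref{lem-ref} cover all tame signatures, so the proof of
Theorem~\ref{thm-main} is complete.

\section{Conclusion and open problems}
We have determined which demonic signatures admit a usable description of their
finite representable algebras. For demonic domain--range semigroups, the equational
theory is finitely based and the cycle-free models are all representable \cite{JM},
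but no algorithm recognises the representable algebras among the remaining finite
models. Equation~\eqref{eq-split} shows where our algebras leave the cycle-free
world: two elements that are not tests have a product that is a test. This is
enough to make converses available outside the algebra, where they generate a group
action. It also follows from Theorem~\ref{thm-und} that, for a wild signature, no
computable function bounds the size of the smallest finite representation in terms
of the size of the algebra.

There are two limits to these results. Theorem~\ref{thm-und} applies to demonic
composition and choice as soon as domain, antidomain or range is present (since
$\rf$ is definable from $\sqcup$), but our argument does not treat $\{*,\sqcup\}$ on
its own. Also, the proof of Theorem~\ref{thm-var} needs each element to have a name
of bounded length, which fails when unions are present. In particular, it does not
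settle whether the representable relation algebras have a first order
axiomatisation with finitely many variables, a problem posed in \cite{HHbook}.

Demonic composition with ordinary inclusion has no finite axiomatisation
\cite{HMS}, and lies outside our classification.

\begin{question}
Is membership in $\repr(*,\subseteq)$ decidable for finite algebras?
\end{question}

\end{document}
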